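\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dg}{\mathrm{deg}}
\newcommand{\Fock}{\mathrm{Fock}}
\newcommand{\msv}{\mathcal{MSV}}
\newcommand{\finish}{\hfill$\bullet$\medskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{lem}[prop]{Lemma}

\title{Dual Cones and Mirror Symmetry of Elliptic Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a direct proof of the theorem of Borisov and Libgober that
mirror Calabi-Yau hypersurfaces of dimension $d$ in Gorenstein toric
Fano varieties have elliptic genera which differ by the factor
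$(-1)^d$. The genus is written as an absolutely convergent sum over a
lattice, and one affine substitution identifies the sums for the two
hypersurfaces term by term. The proof uses neither a comparison of
vertex algebras nor modular properties.
\end{abstract}

\section{Introduction}

Batyrev's mirror construction (cf.\ \cite{Bat}) exchanges a polyhedral
cone with its dual. When an invariant is expected to be mirror
symmetric, one would therefore like to have a formula for it in which
the two cones play the same role. For stringy Hodge numbers such a
formula was found by Batyrev and Borisov (cf.\ \cite{BB}). In this paper
we give one for the two-variable elliptic genus.

Borisov and Libgober defined the elliptic genus of a possibly singular
Calabi-Yau hypersurface $X$ in a Gorenstein toric Fano variety as a
supertrace on the cohomology of the chiral de Rham complex (cf.\
\cite{MSV,Bvertex}). They proved that $X$ and its mirror $X^*$ satisfy
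\begin{equation}
Ell(X;y,q)=(-1)^d\,Ell(X^*;y,q),\qquad d=\dim X
\tag{$*$}
\end{equation}
(\cite{BL}, Theorem 7.3). Their argument has three parts. The genus is
first expressed as an iterated lattice sum, with the help of the theory
of loop-coherent sheaves. Next, the theorem of \cite{Bvertex} that
identifies the BRST cohomologies attached to the two cones relates
$Ell(X;y,q)$ to $Ell(X^*;q/y,q)$. Finally, a fixed point formula in
theta functions shows that the genus is a weak Jacobi form, which allows
one to replace $q/y$ by $y$. They point out that there should be a direct
derivation of the duality from the lattice sum, and that they did not
find it. We know of no other proof of $(*)$ in this generality. The
vertex algebra method was carried over to Berglund-H\"ubsch models by
Zhu (cf.\ \cite{Zhu}), and a related self-duality for surface
singularities of type $A$ was observed by Mikosz and Weber (cf.\
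\cite{MW}).

Our proof is such a direct derivation. In the lattice sum of \cite{BL}
one variable runs over a lattice $M$ and the other over a cone $K^*$.
We add to the indicator function of $K^*$ one correction term for each
nonzero face. The corrections are invariant along lines, so they do not
affect the rational function represented by the inner sum. On the other
hand, they make the double sum absolutely convergent and visibly
symmetric.

The corrected indicator function is not new. Up to signs and conventions
on walls, it is the function $\psi_C$ which Goresky, Kottwitz and
MacPherson attached to a cone in their work on discrete series
characters (cf.\ \cite{GKM}, Appendix A). Its self-duality and its
vanishing property, a form of the Brianchon-Gram relation, go back to
that work. We include the short proofs. Convergence of similar lattice
sums for complete fans was established by Borisov and Gunnells (cf.\
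\cite{BG}).

Section 2 recalls the definition of the genus. Section 3 contains the
combinatorial argument, and it is all that is needed by a reader who
accepts the lattice sum of \cite{BL}, Proposition 6.2. In order not to
depend on that proposition, we derive it from the definition in
Section 4, and then conclude the proof of $(*)$. No result of \cite{BL}
is used, and from \cite{Bvertex} we take only what is required to define
the genus.

\section{A review of elliptic genus of toric hypersurfaces}

{\it 1. Cones.} Let $M_1$ and $N_1$ be dual lattices of rank $d+1$,
containing dual reflexive polytopes $\Delta$ and $\Delta^*$. Put
$M=M_1\oplus\ZZ$, $N=N_1\oplus\ZZ$ and $r=d+2$, and let $\dg=(0,1)\in M$,
$\dg^*=(0,1)\in N$. Denote by $\cB\subset M$ and $\cA\subset N$ the sets
of lattice points of $(\Delta,1)$ and $(\Delta^*,1)$. They generate dual
cones $K\subset M_\RR$ and $K^*\subset N_\RR$ of dimension $r$, and
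\begin{equation}
\dg\cdot a=1\quad(a\in\cA),\qquad b\cdot\dg^*=1\quad(b\in\cB).
\label{gor}
\end{equation}
A face $F$ of $K^*$ has a dual face $F^*=K\cap F^\perp$ of dimension
$r-\dim F$. We fix dual Euclidean norms on $M_\RR$ and $N_\RR$.

The ambient variety $\PP$ is given by the fan over the faces of
$\Delta^*$, or by any subdivision of it whose rays are generated by
lattice points of $\Delta^*$. Its affine charts correspond to the cones
$C=K^*\cap(\sigma\times\RR)$, where $\sigma$ is a cone of the fan. Each
$C$ is generated by $\cA\cap C$. The hypersurface $X\subset\PP$ is given
by generic coefficients $f_b$, $b\in\cB$, and its chiral de Rham complex
also involves generic coefficients $g_a$, $a\in\cA$. The mirror $X^*$ is
obtained by exchanging $(M,K,\dg)$ with $(N,K^*,\dg^*)$ and making the
same kind of choices.

\medskip
{\it 2. Fock spaces} (cf.\ \cite{Bvertex}). Let $V$ be the free
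supercommutative algebra with even generators $n\cdot A[-k]$,
$m\cdot B[-k]$ $(k\geq1)$ and odd generators $m\cdot\Phi[-k]$ $(k\geq0)$,
$n\cdot\Psi[-k]$ $(k\geq1)$, which depend linearly on $m\in M$ and
$n\in N$. The modes $A[k],B[k],\Phi[k]$ $(k\geq1)$ and $\Psi[k]$
$(k\geq0)$ act as derivations, the nonzero supercommutators being
$$
[m\cdot B[k],n\cdot A[-k]]=k\,m\cdot n,\qquad
\{m\cdot\Phi[k],n\cdot\Psi[-k]\}=m\cdot n.
$$
A monomial $v\in V$ has bidegree $(j',l')$, where $j'$ is the number of
$\Phi$'s less the number of $\Psi$'s, and $-l'$ is the sum of the mode
numbers. The supercharacter of $V$ is $G(y,q)^r$, where
$$
G(y,q)=\prod_{k\geq1}\frac{(1-yq^{k-1})(1-y^{-1}q^k)}{(1-q^k)^2}.
$$
The grading by $j'+l'$ is nonnegative and has finite-dimensional pieces,
since the only generators of degree zero are the odd ones
$n\cdot\Psi[-1]$.

The space $\Fock_{M\oplus C}$ is spanned by the vectors
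$v\otimes|m,n\rangle$ with $m\in M$ and $n\in C\cap N$. Such a vector has
the parity of $v$, and $J[0]$, $L[0]$ act on it with eigenvalues
\begin{equation}
j=j'+\dg\cdot n-m\cdot\dg^*,\qquad l=l'+m\cdot n+m\cdot\dg^*.
\label{grading}
\end{equation}
Put $\Phi(z)=\sum_k\Phi[k]z^{-k}$ and $\Psi(z)=\sum_k\Psi[k]z^{-k-1}$.
The vertex operator $Y_n(z)$ sends $v\otimes|m,n'\rangle$ to
$$
z^{m\cdot n}
\exp\Bigl(\sum_{k>0}\frac{z^k}{k}\,n\cdot A[-k]\Bigr)
\exp\Bigl(-\sum_{k>0}\frac{z^{-k}}{k}\,n\cdot A[k]\Bigr)v
\otimes|m,n+n'\rangle .
$$
These operators commute with one another and with $\Phi$ and $\Psi$, and
they satisfy $Y_n(z)Y_{n'}(z)=Y_{n+n'}(z)$, $Y_0(z)=1$. On
$\Fock_{M\oplus C}$ one has the differential
$$
D_g=\mathrm{Res}_{z=0}\sum_{a\in\cA\cap C}g_a\,(a\cdot\Psi(z))\,Y_a(z),
$$
which preserves $m$ and raises $\dg\cdot n$ by one. A second
differential $D_f$ is built in the same way from $f_b$, $b\cdot\Phi$ and
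$b\cdot B$; its formula will not be needed. It preserves $n$ and raises
$m\cdot\dg^*$ by one. The two differentials are odd, anticommute, and
preserve $(j,l)$.

\medskip
{\it 3. The genus.} The chiral de Rham complex $\msv(X)$ of
\cite{Bvertex} has as its sections over the chart of $C$ the cohomology
of $(\Fock_{M\oplus C},D_f+D_g)$. Restriction to the chart of a face
$C'$ of $C$ is induced by the projection that kills the vectors with
$n\notin C'$. The space $H^*(\msv(X))$ is the \v{C}ech cohomology for the
cover by these charts, with the \v{C}ech degree added to the parity. It
is finite-dimensional for each $(j,l)$, so that the following makes
sense.

\begin{dfn}
{\rm (\cite{BL}, Definition 6.1)
$$
Ell(X;y,q)=y^{-d/2}\,
\mathrm{SuperTrace}_{H^*(\msv(X))}\,y^{J[0]}q^{L[0]}.
$$}
\label{def}
\end{dfn}

When $\PP$ is smooth, this is the usual elliptic genus of the manifold
$X$.

\section{A theta series of a pair of dual cones}

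This section is purely combinatorial. Motivated by (\ref{grading}), we
put
$$
w(m,n)=y^{\dg\cdot n-m\cdot\dg^*}q^{m\cdot n+m\cdot\dg^*},\qquad
T_m=G(y,q)^r\sum_{n\in K^*\cap N}w(m,n).
$$
For fixed $m$, the sum converges absolutely if $0<|q|<1$ and
$0<|yq^{m\cdot a}|<1$ for all $a\in\cA$. Thus $T_m$ is a well-defined
Laurent series in $y$ and $q$. We are going to bring $\sum_mT_m$ to a
form which is symmetric in the two cones.

\begin{dfn}
{\rm For $m\in M_\RR$ and $n\in N_\RR$, let $\kappa(m,n)$ be the sum of
$(-1)^{\dim F}$ over the faces $F$ of $K^*$, with $0$ and $K^*$ allowed,
such that
\begin{equation}
m\cdot a<0\ \text{ for all }a\in\cA\cap F,\qquad
b\cdot n\geq0\ \text{ for all }b\in\cB\cap F^*.
\label{faces}
\end{equation}
Put
$$
\Theta(y,q)=\sum_{m\in M,\ n\in N}\kappa(m,n)\,w(m,n).
$$
The same objects for the mirror data are denoted by $w^*$, $\kappa^*$
and $\Theta^*$.}
\end{dfn}

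For a half-line, $\kappa$ equals $1$ if $m,n\geq0$, equals $-1$ if
$m,n<0$, and vanishes otherwise. So $\Theta$ generalizes Kronecker's
classical double series.

\begin{lem}
{\rm If $m\cdot n<0$, then $\kappa(m,n)=0$.}
\label{vanish}
\end{lem}

{\em Proof.} Let $\chi$ be the additive Euler characteristic, equal to
$(-1)^k$ on a nonempty relatively open convex polyhedron of dimension
$k$. It vanishes on a semilinear set if it vanishes on all fibers of a
linear projection of that set (cf.\ \cite{vdD}, Chapter 4). Let $W$ be
the set of $u\in M_\RR$ such that $u\cdot n\geq0$ and, for each
$a\in\cA$,
$$
u\cdot a\geq0\ \text{ if }m\cdot a<0,\qquad
u\cdot a>0\ \text{ if }m\cdot a\geq0.
$$
The displayed inequalities describe the union of the relative interiors
of those $F^*$ for which $F$ satisfies the first condition in
(\ref{faces}). If the second condition holds as well, the whole relative
interior of $F^*$ lies in $W$. If it fails, the inequality $u\cdot n\geq0$
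removes a nonempty relatively open polyhedron of the same dimension,
leaving a set with $\chi=0$. Hence $\chi(W)=(-1)^r\kappa(m,n)$.

Now intersect $W$ with a line $\{u+tm\}$. Every lower bound on $t$ is
strict and every upper bound is non-strict. Since $m\cdot n<0$, there is
at least one upper bound. The intersection is therefore empty or of the
form $(\alpha,\beta]$ with $-\infty\leq\alpha<\beta<\infty$. In all cases
it has $\chi=0$, so $\chi(W)=0$. \finish

\begin{prop}
{\rm The series $\Theta$ converges absolutely and locally uniformly in
the domain $\Omega=\{0<|q|<|y|<1\}$, and $\Theta^*=(-1)^r\Theta$.}
\label{symmetry}
\end{prop}

{\em Proof.} Write $|y|=|q|^s$ with $0<s<1$. For lattice points $m$, $n$
put $\tilde m=m+s\,\dg$ and $\tilde n=n+(1-s)\,\dg^*$. Then
$$
|w(m,n)|=|q|^{\tilde m\cdot\tilde n-s(1-s)\,\dg\cdot\dg^*}.
$$
By (\ref{gor}), the number $\tilde m\cdot a=m\cdot a+s$ is negative
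exactly when $m\cdot a$ is, and its absolute value is at least
$\min(s,1-s)$. The same holds for $b\cdot\tilde n$ and $b\cdot n$. So
there is an $\varepsilon>0$, independent of $m,n$ and locally uniform in
$s$, such that $\kappa$ takes the constant value $\kappa(m,n)$ on the
product of the $\varepsilon$-balls around $\tilde m$ and $\tilde n$. If
this value is not zero, the pairing is nonnegative on that product by
Lemma \ref{vanish}. This gives
$\tilde m\cdot\tilde n\geq\varepsilon\max(|\tilde m|,|\tilde n|)$. As
$\kappa$ is bounded, the terms of $\Theta$ decay exponentially.

Consider the bijection $M\times N\to N\times M$ given by
$$
m'=-n-\dg^*,\qquad n'=-m-\dg .
$$
We have $n'\cdot\dg^*-\dg\cdot m'=\dg\cdot n-m\cdot\dg^*$ and
$(n'+\dg)\cdot m'=m\cdot(n+\dg^*)$, that is, $w^*(m',n')=w(m,n)$. By
(\ref{gor}) and integrality,
$$
b\cdot m'<0\iff b\cdot n\geq0,\qquad n'\cdot a\geq0\iff m\cdot a<0 .
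$$
Thus $F^*$ is counted in $\kappa^*(m',n')$ exactly when $F$ is counted in
$\kappa(m,n)$. Since $\dim F^*=r-\dim F$, we get
$\kappa^*(m',n')=(-1)^r\kappa(m,n)$. \finish

\begin{prop}
{\rm The Laurent expansion of $G^r\Theta$ in $\Omega$ is the
coefficientwise sum $\sum_{m\in M}T_m$.}
\label{expansion}
\end{prop}

{\em Proof.} Fix $m$. Decompose $K^*$ into relatively open simplicial
cones with generators in $\cA$. This writes $\sum_{n\in K^*\cap N}x^n$ as
a finite sum of Laurent polynomials, each divided by at most $r$ distinct
factors $1-x^a$. In particular, its product with
$\Pi=\prod_{a\in\cA}(1-x^a)$ is a Laurent polynomial $Q$. We also have
the formal identity
\begin{equation}
\Pi\cdot\sum_{n\in N}\kappa(m,n)x^n=Q.
\label{numerator}
\end{equation}
Indeed, the face $F=0$ contributes to $\kappa$ the indicator function of
$K^*$. Any other face contains some $a\in\cA$. Its contribution is
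invariant under $n\mapsto n+a$, and so is annihilated by $1-x^a$.

Substitute $x^n=y^{\dg\cdot n}q^{m\cdot n}$. The factor $1-x^a$ becomes
$1-yq^{m\cdot a}$, which divides $G$. Therefore
$$
(q/y)^{m\cdot\dg^*}\,G^r\,Q/\Pi
$$
is holomorphic in the whole domain $y\neq0$, $0<|q|<1$, and has a single
Laurent expansion there. Taking $y$ small, we see that this expansion is
$T_m$. In $\Omega$ the series in (\ref{numerator}) converges absolutely
and $\Pi\neq0$, so the same function equals
$G^r\sum_n\kappa(m,n)w(m,n)$. The sum of these functions over $m$
converges locally uniformly in $\Omega$, hence coefficientwise. \finish

\section{Elliptic genera of mirror hypersurfaces}

It remains to connect the series of the previous section with
Definition \ref{def}.

\begin{prop}
{\rm (cf.\ \cite{BL}, Proposition 6.2) One has
$$Ell(X;y,q)=y^{-d/2}\sum_{m\in M}T_m,$$
with finitely many $m$ contributing to each coefficient.}
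\label{trace}
\end{prop}

This says that a complex and its cohomology have the same Euler
characteristic, so the issue is finiteness. We discard $D_f$ by means of
spectral sequences, as in \cite{BL}, and then prove the required
finiteness directly.

We first fix some notation. For a cone $C$ write $\CC[C]$ for the span of
the monomials $x^n$, $n\in C\cap N$. Let $C_i$ be the cones of the maximal
charts and put $C_I=\bigcap_{i\in I}C_i$. The projections onto faces give
a \v{C}ech complex
$$
\cR=\Bigl(\bigoplus_{I\neq\emptyset}\CC[C_I],\ \delta\Bigr)
$$
of $N$-graded modules over the polynomial ring $\CC[x_a:a\in\cA]$. Here
$x_a$ acts on $\CC[C_I]$ as $x^a$ if $a\in C_I$, and as zero otherwise.
Identify $|m,n\rangle$ with $x^n$. For fixed $m$, the differential $D_g$
has the form $\sum_ag_a\,d_a\otimes x_a$, where the $d_a$ are
anticommuting operators on $V$ which depend only on $a$ and $m$. It thus
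acts on $V\otimes E$ for any bounded complex $E$ of $N$-graded modules.
We denote the total complex by $V_m(E)$, with the usual signs, and
bigrade it by (\ref{grading}).

\begin{lem}
{\rm In a fixed bidegree $(j,l)$, the complex $V_m(\cR)$ is exact for all
but finitely many $m$.}
\label{finite}
\end{lem}

{\em Proof of Proposition \ref{trace}.} The space $V_m(\cR)$ is
finite-dimensional in each bidegree, because its character, taken without
signs, converges for $0<q<1$ and small $y>0$. Its supercharacter is
$T_m$, because for $n\in K^*$ the sum of $(-1)^{|I|-1}$ over all $I$ with
$n\in C_I$ equals $1$.

Fix $(j,l)$ and consider $\bigoplus_mV_m(\cR)$ with the differential
$\delta+D_g+D_f$. It is graded by $p+m\cdot\dg^*$, where
$p=|I|-1+\dg\cdot n\geq0$. The finite filtration by $|I|$ gives a spectral
sequence with $E_2=H^*(\msv(X))$. The decreasing filtration by
$m\cdot\dg^*$ gives one with $E_1=\bigoplus_mH^*(V_m(\cR))$. The second
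filtration is exhaustive, and in each total degree it reaches zero since
$p\geq0$. So both sequences converge to the cohomology of the total
complex (cf.\ \cite{Weibel}, Theorem 5.5.1). Both of the pages named are
finite-dimensional, the second by Lemma \ref{finite}, and all
differentials are odd. Hence these pages have the same superdimension,
which is the assertion. \finish

To prove Lemma \ref{finite} we replace $\cR$ by a local cohomology
complex. For $S\subset\cA$ put
$$
\Gamma_SE=\bigoplus_{P\subset S}E[x_a^{-1}:a\in P],
$$
with the \v{C}ech differential that raises $|P|$ by one. Notice that
$\CC[C_I][x_a^{-1}:a\in P]$ equals $\CC[C_I+\RR P]$ if $P\subset C_I$, and
is zero otherwise. We need two facts. The homotopy in the first is of the
kind used in \cite{Bvertex}. The second is a toric version of the weight
estimates for local cohomology familiar from geometric invariant theory
(cf.\ \cite{Teleman}).

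\begin{lem}
{\rm The projection $V_m(\Gamma_S\cR)\to V_m(\cR)$ onto the terms with
$P=\emptyset$ is a quasi-isomorphism.}
\label{localize}
\end{lem}

{\em Proof.} It suffices to show that $V_m(\CC[C+\RR P])$ is exact for
$C=C_I$ and $\emptyset\neq P\subset\cA\cap C$. For $\mu\in M$ put
$$\xi_\mu=\sum_{a\in\cA\cap C}g_a(\mu\cdot a)\,x^a\in\CC[C].$$
On the torus orbit in $\mathrm{Spec}\,\CC[C]$ that corresponds to a face
$F\neq0$ of $C$, these functions span $\sum_{a\in\cA\cap F}g_ax^a$ (take
$\mu=\dg$) and all its logarithmic derivatives. As $g$ is generic, they
have no common zero there, by Bertini's theorem. The remaining orbit is
removed by inverting any $x^a$. So in $\CC[C+\RR P]$ we have a relation
$1=\sum_ic_ix^{n_i}\xi_{\mu_i}$ with $c_i\in\CC$.

The commutation relations give
$$
\{D_g,\mu\cdot\Phi(z)\}=\sum_{a\in\cA\cap C}g_a(\mu\cdot a)\,Y_a(z).
$$
The $Y_n(z)$ commute with $D_g$ and multiply like the monomials $x^n$.
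Hence $h(z)=\sum_ic_iY_{n_i}(z)\,(\mu_i\cdot\Phi(z))$ satisfies
$\{D_g,h(z)\}=1$, and its constant term is a contracting homotopy.
\finish

\begin{lem}
{\rm Let $U_S$ be the cone of all $u\in M_\RR$ which are nonpositive on
$S$ and nonnegative on $\cA\setminus S$. Suppose that $\Gamma_S\cR$ is not
exact in degree $n\in N$. Then $u\cdot n\geq0$ for all $u\in U_S$, and the
inequality is strict if $u\neq0$ and $u\cdot\dg^*=0$.}
\label{weights}
\end{lem}

{\em Proof.} The cones involved are rational, so we may assume
$u\in U_S\cap M$. We must show that the part of $\Gamma_S\cR$ with
$u\cdot n=k$ is exact for $k<0$, and also for $k=0$ if $u\neq0$ and
$u\cdot\dg^*=0$. Inverting an $x_a$ with $u\cdot a=0$ is an exact
operation which preserves $k$. So it is enough to treat
$S=\{a:u\cdot a<0\}$. Fix $n$ with $u\cdot n\leq0$.

First let $C=C_I$ meet $S$. We claim that $\Gamma_S\CC[C]$ is exact in
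degree $n$. There it is spanned by the subsets $P\subset S\cap C$ with
$n\in C+\RR P$. The complex spanned by all subsets of $S\cap C$ is exact,
so we may consider instead the quotient spanned by those with
$n\notin C+\RR P$. Put
$$
Z=\{\lambda\in M_\RR:\lambda\geq0\text{ on }C,\ \lambda\cdot n\leq-1\},
\qquad Z_a=Z\cap a^\perp .
$$
By the separation theorem, $n\notin C+\RR P$ exactly when some point of
$Z$ lies in all $Z_a$, $a\in P$. So the quotient is zero if $Z$ is empty,
and otherwise it is the augmented cochain complex of the nerve of the
polyhedra $Z_a$, $a\in S\cap C$. Moving $\lambda$ in the direction of $u$
until the first of the numbers $\lambda\cdot a$, $a\in S\cap C$, vanishes
retracts the convex set $Z$ onto the union of these $Z_a$. By the nerve
theorem (cf.\ \cite{Bjorner}) the nerve is contractible, which proves the
claim.

The cones $C_I$ that do not meet $S$ are those on which $u\geq0$. So in
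degree $n$ we are left with the subcomplex of $\cR$ spanned by the $I$
such that $n\in C_I$ and $u\geq0$ on $C_I$. It is zero if $u\cdot n<0$ or
$n\notin K^*$. In the remaining case $n\in K^*$, $u\cdot n=0$ and
$0\neq u\in M_1$. Let $O\subset\PP$ be the orbit closure attached to the
smallest cone of the fan that contains the projection of $n$ to $N_1$.
Our subcomplex is then the weight $u$ part of the \v{C}ech complex of the
structure sheaf of $O$. It is exact, because the cohomology of the
structure sheaf of a complete toric variety consists of the constants
(cf.\ \cite{Fulton}, Section 3.5). \finish

{\em Proof of Lemma \ref{finite}.} Suppose that $V_m(\cR)$ has nonzero
cohomology in bidegree $(j,l)$, necessarily in some degree $p\geq0$. Put
$S=\{a:m\cdot a<0\}$. By Lemma \ref{localize} the same is true of
$V_m(\Gamma_S\cR)$, where now $p=|I|-1+|P|+\dg\cdot n$. Take the
cohomology of the bounded complex $\Gamma_S\cR$ first. We find a monomial
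of $V$ of bidegree $(j',l')$ and a point $n\in N$ such that
(\ref{grading}) holds, $\Gamma_S\cR$ is not exact in degree $n$, and
$\dg\cdot n\geq-c$. Here $c$ is $|\cA|$ plus the number of maximal charts.
Below, bounded means bounded independently of $m$.

Adding the two equations (\ref{grading}) gives
$$
j+l=(j'+l')+m\cdot n+\dg\cdot n .
$$
The three summands are bounded below, the second by Lemma \ref{weights}
since $m\in U_S$. So all three are bounded. This leaves finitely many
values of $j'$, and then (\ref{grading}) shows that $m\cdot\dg^*$ is
bounded too.

By (\ref{gor}), the cone $U_S$ contains a ball around $m+\frac12\dg$ whose
radius $\varepsilon$ does not depend on $m$. Lemma \ref{weights} gives
$\varepsilon|n|\leq m\cdot n+\frac12\dg\cdot n$, so only finitely many
pairs $(S,n)$ occur. For each of them the function
$|u\cdot n|+|u\cdot\dg^*|$ is positive on $U_S\setminus\{0\}$ by the same
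lemma, and hence is at least a positive multiple of $|u|$ on $U_S$. Its
value at $u=m$ is bounded, so $m$ is bounded. \finish

We can now deduce the theorem of Borisov and Libgober.

\begin{theo}
{\rm For any pair of dual reflexive polytopes, the corresponding generic
Calabi-Yau hypersurfaces $X$ and $X^*$ of dimension $d$ satisfy
$$
Ell(X;y,q)=y^{-d/2}G(y,q)^{d+2}\,\Theta(y,q)=(-1)^d\,Ell(X^*;y,q),
$$
where the middle term is expanded in the domain $0<|q|<|y|<1$.}
\label{main}
\end{theo}

{\em Proof.} The first equality follows from Propositions \ref{trace} and
\ref{expansion}. For the mirror data it reads
$Ell(X^*;y,q)=y^{-d/2}G^{d+2}\Theta^*$, and $\Theta^*=(-1)^{d+2}\Theta$ by
Proposition \ref{symmetry}. \finish

\begin{rem}
{\rm Section 3 uses (\ref{gor}) but not the equality $\dg\cdot\dg^*=1$.
The duality for $\sum_mT_m$ therefore holds for dual reflexive Gorenstein
cones of any index, in particular for the cones of Calabi-Yau complete
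intersections (cf.\ \cite{BB}).}
\end{rem}

\end{document}
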